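\documentclass{amsart}

\usepackage{amssymb}
\usepackage[linktoc=page]{hyperref}

\def\F{\mathbb{F}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\Amc{\mathcal{A}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\begin{document}

\title[Factoring Using Bases]{Prime Degree Polynomial Factoring and Bases of Association Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11Y16, 05E30, 68W30}
\keywords{association scheme, base, finite field, GRH, Linnik, polynomial factoring, smooth number}

\begin{abstract}
Let $f\in\F_q[X]$ have prime degree $n$. Arora, Ivanyos, Karpinski and Saxena proved under the generalized Riemann hypothesis (GRH) that a nontrivial factor of $f$ can be found in deterministic time $\poly(\log q,n^{r+\log\ell})$ if $n-1$ has an $r$-smooth divisor $s\ge\sqrt{n/\ell}+1$. We give a short proof. It replaces their $m$-schemes, matchings and small intersection numbers by a union bound: in the association scheme carried by the roots of $f$, a few roots suffice to tell all the roots apart. The facts needed about schemes of prime order are proved in full.

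The proof gives the better bound $\poly(\log q,n^{r+\log n/\log s})$, valid for every $s>1$. Thus GRH alone yields polynomial time for infinitely many prime degrees.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Polynomials over a finite field $\F_q$ can be factored in randomized polynomial time \cite{Be70,CZ81}. This paper is about deterministic algorithms that assume the generalized Riemann hypothesis (GRH). R\'onyai \cite{Ro88} found a nontrivial factor of a completely split polynomial of degree $n$ in time $\poly(\log q,n^r)$, when $n$ has a prime divisor at most $r$. Evdokimov \cite{Ev94} handled every degree in time $\poly(\log q,n^{\log n})$.

Ivanyos, Karpinski and Saxena \cite{IKS09} described both algorithms in terms of $m$-schemes, which are compatible partitions of the tuples of roots of each length up to $m$. Using a theorem of Hanaki and Uno \cite{HU06}, they treated prime degrees $n$ with $n-1$ smooth. Arora, Ivanyos, Karpinski and Saxena \cite{AIKS14} showed that a smooth divisor of $n-1$ of size about $\sqrt n$ is enough. That is the theorem we reprove.

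A recent preprint of OpenAI \cite{OAI26} claims unconditional polynomial time factoring in all degrees, which would subsume all these results and ours. Its proof is much longer, and involves Jacobians of cyclic covers, Riemann--Roch computations and norm equations over function fields. We make no use of it.

\subsection{Our main result}

An integer is \emph{$r$-smooth} if it has no prime factor larger than $r$.

\begin{theorem}[Factoring]\label{thm:main}
Assume GRH. Let $f\in\F_q[X]$ have prime degree $n$, and let $s>1$ be an $r$-smooth divisor of $n-1$. Then one can find a nontrivial factor of $f$, or certify that $f$ is irreducible, in deterministic time
\[
\poly(\log q,\;n^{r+\log_s n}).
\]
In particular, if $s\ge\sqrt{n/\ell}+1$ with $\ell\in\N_{>0}$, the time is $\poly(\log q,n^{r+\log\ell})$.
\end{theorem}

The last sentence is \cite[Theorem 1.1]{AIKS14}. The first bound is polynomial as soon as $r$ is constant and $s\ge n^{\varepsilon}$ for a fixed $\varepsilon>0$. This has the following consequence.

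\begin{corollary}[Infinite family]\label{cor:family}
Assume GRH. There is an infinite set of primes $n$ such that a nontrivial factor of any reducible $f\in\F_q[X]$ of degree $n$ can be found in deterministic time $\poly(\log q,n)$.
\end{corollary}

In \cite{AIKS14} this conclusion needs the further conjecture that Linnik's constant is $2$. Under GRH alone the bound there is $\poly(\log q,n^{\log\log n})$.

\subsection{Idea of bases}

Let $V$ be the set of roots of $f$, and let $c$ be a coloring of $V^2$. A tuple $(b_1,\dots,b_t)\in V^t$ is a \emph{base} if the map
\[
x\longmapsto\bigl(c(x,b_1),\dots,c(x,b_t)\bigr)
\]
is injective on $V$. If two tuples are both bases, then either one can be recovered from the other and the $t^2$ colors between them. Fixing these colors therefore defines a partial permutation of the set of bases. Under GRH a nontrivial permutation of a set lets us split that set. Repeating this isolates one base, and with it a root of $f$ (Lemma \ref{lem:base}).

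Bases of permutation \emph{groups} were used for factoring in \cite[\S4.1]{IKS09} and by Guo \cite{Gu17}. Our point is that a base of a coloring works as well, with no group present. This takes the place of three parts of the proof in \cite{AIKS14}: the construction of an $m$-scheme, the theorem on small intersection numbers, and the repeated halving of subdegrees that leads to a matching.

\subsection{Idea of association schemes}

Let $c\colon V^2\to\{0,\dots,d\}$ be onto, and let $A_i$ be the $0/1$ matrix of the pairs of color $i$. The coloring is an \emph{association scheme}, of \emph{order} $|V|$ and with $d$ \emph{nontrivial colors}, if
\begin{enumerate}
\item $A_0$ is the identity matrix,
\item transposition permutes $A_0,\dots,A_d$, and
\item the $\Q$-span $W$ of $A_0,\dots,A_d$ is closed under matrix multiplication.
\end{enumerate}
When the order is prime, many colors force a short base.

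\begin{theorem}[Small base]\label{thm:base}
An association scheme of prime order $n$ with $d$ nontrivial colors has a base of length $t$ whenever $d^t\ge n^2$.
\end{theorem}

The proof applies a union bound of Babai \cite[Lemma 5.4]{Ba81} to the parameters found in \cite{HU06,MP12}. See \cite{Po11} for related bounds on bases.

It remains to put a scheme with $d\ge s$ on the roots (Lemma \ref{lem:colors}). For this we use the Weisfeiler--Leman refinement \cite{WL68}, applied to factoring in \cite{IKS09,Roy14}, and the divisibility argument of \cite{Ro88}. Combining that argument with the Hanaki--Uno theorem is the idea of \cite[\S5]{IKS09}, also used in \cite{AIKS14}.

\subsection{Organization}

\S\ref{sec:schemes} proves what we need about schemes of prime order. \S\ref{sec:roots} explains how to compute with sets of unknown roots, and states the two classical algorithmic results that we quote. Theorems \ref{thm:base} and \ref{thm:main} are proved in \S\ref{sec:factoring}, and Corollary \ref{cor:family} in \S\ref{sec:nt}.

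\section{Preliminaries: Association schemes}\label{sec:schemes}

\subsection{Basic facts}

Consider a scheme of order $n$. Every matrix in $W$ has constant diagonal. Applied to $A_iA_i^T$ and $A_i^TA_i$, this shows that all rows and columns of $A_i$ have the same sum $k_i$, the \emph{valency} of color $i$. So the all-ones matrix $J=\sum_iA_i$ satisfies $A_iJ=JA_i=k_iJ$. The $A_i$ have disjoint supports, and therefore
\begin{equation}\label{eq:coeff}
B=\sum_{i=0}^d\frac{\tr(BA_i^T)}{nk_i}\,A_i\qquad\text{for all }B\in W.
\end{equation}
As $W$ is closed under transposition, the orthogonal complement of a $W$-submodule of $\Q^V$ is a submodule. Hence $W$ is semisimple, and the projection of $\Q^V$ onto any isotypic component is a central idempotent of $W$. We have $\Q^V=\Q\mathbf 1\oplus H$ with $H=\ker J$.

\subsection{Schemes of prime order}

The first assertion below is due to Hanaki and Uno \cite{HU06}, and the second to Muzychuk and Ponomarenko \cite{MP12}. Both are quoted in \cite{AIKS14}. We include a proof over $\Q$, whose first two steps adapt ideas of \cite{Ha02,HU06}.

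\begin{theorem}[Prime scheme]\label{thm:prime}
In an association scheme of prime order $n$, each of the $d$ nontrivial colors has valency $k=(n-1)/d$. For any two points $x\ne y$, exactly $k-1$ points $z$ satisfy $c(x,z)=c(y,z)$.
\end{theorem}

\begin{proof}
\emph{Step 1: traces modulo $n$.} Each power of $A_i$ is an integer matrix with constant diagonal, so its trace is divisible by $n$. By Newton's identities, the characteristic polynomial of $A_i$ modulo $n$ has the form $X^n-a=(X-a)^n$. Here $a\equiv k_i$, since $k_i$ is an eigenvalue. The characteristic polynomial of $A_i$ on a submodule $M\subseteq\Q^V$ is a monic factor of the full one, so it is integral by Gauss's lemma. Hence
\begin{equation}\label{eq:cong}
\tr(A_i|_M)\in\Z\qquad\text{and}\qquad\tr(A_i|_M)\equiv k_i\dim M\pmod n.
\end{equation}

\emph{Step 2: $H$ is isotypic.} Let $U\subseteq H$ be a simple submodule and $M\subseteq H$ its isotypic component. Let $E\in W$ be the projection onto $M$, and put $\mu=\dim M$. We have $\tr(EA_i^T)=\tr(A_i^T|_M)\equiv k_i\mu\pmod n$ by \eqref{eq:cong}. So by \eqref{eq:coeff}, the coefficient of $A_i$ in $E-\frac{\mu}{n}J$ lies in $\frac1{k_i}\Z$. As $k_i<n$, the entries of this matrix have denominators prime to $n$. The same then holds for its square, which is $E+\frac{\mu^2}{n}J$ because $EJ=JE=0$. The diagonal entries of the square equal $\mu(\mu+1)/n$, and $0<\mu<n$. Thus $\mu=n-1$, that is, $H\cong U^{k}$ for some integer $k \ge 1$.

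\emph{Step 3: valencies.} For $i\ge1$ we get
\[
0=\tr A_i=k_i+k\tr(A_i|_U),
\]
so $k$ divides $k_i$. For a nonzero $u\in U$, the map $W\to U$, $B\mapsto Bu$, is onto and kills $J$, so $\dim U\le d$. Therefore
\[
n-1=k_1+\dots+k_d\ \ge\ kd\ \ge\ k\dim U=n-1.
\]
Equality throughout gives $k_i=k$ and $\tr(A_i|_U)=-1$ for $i\ge1$, and $U\cong W/\Q J$.

\emph{Step 4: the count.} Let $C=\sum_{j\ge1}A_jA_j^T$. For $x\ne y$, the entry $C_{xy}$ is the number we want. Fix $i\ge1$. Left multiplication by $A_i$ has trace $k$ on $\Q J$ and $-1$ on $W/\Q J$. Computing its trace on $W$ by \eqref{eq:coeff} instead, where the term $j=0$ vanishes, we obtain
\[
k-1=\sum_{j\ge1}\frac{\tr(A_iA_jA_j^T)}{nk}=\frac{\tr(CA_i)}{nk}.
\]
By \eqref{eq:coeff} again, the right side is the coefficient of $A_i^T$ in $C$. So every off-diagonal entry of $C$ is $k-1$.
\end{proof}

\section{Preliminaries: Computing with unknown roots}\label{sec:roots}

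\subsection{Algebraic prerequisites}\label{sec:known}

Let $f,n,r,s$ be as in Theorem \ref{thm:main}, so that $r\ge2$. Let $p$ be the characteristic of $\F_q$. We quote the following facts from \cite{Be70} and \cite[Chapter 14]{GG13}.

\begin{theorem}[Classical reductions]\label{thm:classical}
The squarefree and distinct-degree factorizations of $f$ can be computed in deterministic time $\poly(\log q,n)$, and its complete factorization in deterministic time $\poly(\log q,n,p)$.
\end{theorem}

If the first two factorizations reveal no factor, then $f$ is a product of distinct irreducibles of equal degree. That degree is $1$ or $n$, since $n$ is prime, and in the second case $f$ is irreducible. If $p\le n^r$, we can afford the complete factorization. So from now on we assume that
\[
f\text{ has a set $V$ of $n$ distinct roots in }\F_q,\qquad\text{and}\qquad p>n^r.
\]

\textbf{Functions on tuples:} Evaluation identifies
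\[
\Amc_j:=\F_q[X_1,\dots,X_j]/(f(X_1),\dots,f(X_j))
\]
with the algebra of functions $V^j\to\F_q$. In time $\poly(\log q,n^j)$ we can add and multiply such functions, test them for zero, permute variables and adjoin unused variables. We can also sum over a variable $X_i$: replace each $X_i^e$ by the power sum $\sum_{v\in V}v^e$, which Newton's identities give from $f$.

\textbf{Known sets:} Call $S\subseteq V^j$ \emph{known} if we have computed its indicator function $1_S\in\Amc_j$. For $h\in\Amc_j$ and $a\in\F_q$, the level set $\{h=a\}$ has indicator $1-(h-a)^{q-1}$. Since $p>n^r$, the integers $0,\dots,n^r$ are distinct in $\F_q$. So the following can be computed at the cost above:
\begin{itemize}
\item the relation $X_1=X_2$, and Boolean combinations of known sets;
\item each level set of a function in $\Amc_j$ that represents a count between $0$ and $n^r$;
\item the projection of a known set along a variable (sum over that variable and see where the sum is nonzero).
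\end{itemize}
Thus a set defined from known sets by equalities, connectives and quantifiers over $V$ is known. If the definition has $j$ variables, each operation in it costs $\poly(\log q,n^j)$. A permutation or a color is called \emph{known} if its graph or its set of pairs is known.

\textbf{Factors:} A known set $\emptyset\ne S\subsetneq V$ gives the nontrivial factor $\gcd(f,1_S)$.

\subsection{Connection with GRH}

As in \cite{AIKS14}, GRH enters only through the following theorem of R\'onyai \cite[Theorem 2.3]{Ro92}; see also \cite[\S3]{IKS09}. We mean GRH in the form that theorem requires, namely for Dedekind zeta functions of number fields.

\begin{theorem}[Automorphisms split]\label{thm:ronyai}
Assume GRH. Given an $\F_q$-algebra isomorphic to $\F_q^N$ by structure constants, and a nonidentity $\F_q$-automorphism of it as a matrix, one can find a nonzero zero divisor in deterministic time $\poly(\log q,N)$.
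\end{theorem}

(The case $q=p$ implies the general case, by passing to the subalgebra $\{h: h^p=h\}$.) We use the theorem in the following form.

\begin{lemma}[Permutations split]\label{lem:split}
Assume GRH. Let $\sigma$ be a known permutation, without fixed points, of a nonempty known set $S\subseteq V^j$. In time $\poly(\log q,n^j)$ one can compute
\begin{enumerate}
\item[(a)] a nonempty proper subset of $S$;
\item[(b)] if $\sigma$ has prime order $\rho$, a subset $T\subseteq S$ with $|T|=|S|/\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\Gamma$ be the graph of $\sigma$. The ideal $1_S\Amc_j\cong\F_q^S$ has the nonidentity automorphism $h\mapsto h\circ\sigma=\sum_{\bar y}1_\Gamma(\,\cdot\,,\bar y)h(\bar y)$, which we can compute. Take the support of the zero divisor given by Theorem \ref{thm:ronyai}.

(b) Keep a partition of $S$ into known sets, starting with one part. If $\sigma$ does not permute the parts, pass to the common refinement of the partition and its image. Otherwise, if $\sigma$ maps some part to itself, split that part by (a). After fewer than $|S|$ such steps, $\sigma$ permutes the parts in cycles of length $\rho$. Let $T$ be the union of one part from each cycle.
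\end{proof}

\section{Factoring prime degree polynomials}\label{sec:factoring}

\subsection{Schemes with small bases}

\begin{proof}[Proof of Theorem \ref{thm:base}]
Fix $x\ne y$. By Theorem \ref{thm:prime}, the number of tuples $\bar b\in V^t$ with $c(x,b_i)=c(y,b_i)$ for all $i$ is $(k-1)^t<(n/d)^t\le n^{t-2}$. There are fewer than $n^2$ pairs $x\ne y$, so fewer than $n^t$ tuples fail to be bases.
\end{proof}

\subsection{Factoring algorithm for prime degree polynomials}

The algorithm has two stages. We assume GRH and the conventions of \S\ref{sec:known}.

\begin{lemma}[Many colors]\label{lem:colors}
In time $\poly(\log q,n^r)$ one can find either a nontrivial factor of $f$, or an association scheme on $V$ with known colors and $d\ge s$.
\end{lemma}

\begin{proof}
Keep a partition of $V^2$ into known colors, starting with the diagonal and its complement. Whenever we compute a function $N\colon V^2\to\{0,\dots,n^r\}$ that is not constant on some color, we split that color by the values of $N$. If the diagonal is split, we have a known nonempty proper subset of $V$, and we stop with a factor. There are fewer than $n^2$ splits. So it suffices to find such an $N$ whenever the partition is not yet a scheme with $d\ge s$.

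First try all the matrices $A_i^T$ and $A_iA_j$. Suppose they are all constant on the colors. Then $W$ is closed under products. Transposition is an involution that preserves unions of colors, so it permutes the colors. Hence we have a scheme, and by Theorem \ref{thm:prime} its nontrivial colors have valency $k=(n-1)/d$.

If $d<s$, then $s$ divides $kd$ but not $d$, so some prime $\rho\le r$ divides $k$. The set
\[
S=\{(x,y_1,\dots,y_\rho):\ y_1,\dots,y_\rho\text{ distinct},\ c(x,y_i)=1\text{ for all }i\}
\]
is known and has $nk(k-1)\cdots(k-\rho+1)>0$ elements. Rotating the $y_i$ is a known permutation of $S$ of order $\rho$ without fixed points. Let $T$ be given by Lemma \ref{lem:split}(b), and let $N(x,y)$ count the tuples in $T$ that begin with $(x,y)$. The average of $N$ over the $nk$ pairs of color $1$ is
\[
\frac{|T|}{nk}=\frac{(k-1)(k-2)\cdots(k-\rho+1)}{\rho}.
\]
This is not an integer, because the prime $\rho$ divides $k$. So $N$ is not constant on color~$1$.
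\end{proof}

\begin{lemma}[Bases factor]\label{lem:base}
Given an association scheme on $V$ with known colors that has a base of length $t$, one can find a linear factor of $f$ in time $\poly(\log q,n^t)$.
\end{lemma}

\begin{proof}
Let $P\subseteq V^t$ be the set of all bases. It is nonempty, and it is known, being defined by
\[
\forall x\,\forall y\ \Bigl(x=y\ \text{ or }\ \bigvee_{i=1}^t c(x,b_i)\ne c(y,b_i)\Bigr).
\]
We replace $P$ by smaller and smaller nonempty known subsets, as follows.

Compute $\Gamma=\{(\bar x,\bar y)\in P^2:\bar x\ne\bar y\}$. Suppose it is nonempty. For each $(i,j)\in\{1,\dots,t\}^2$ in turn, intersect $\Gamma$ with a condition $c(x_i,y_j)=e$, choosing the color $e$ so that $\Gamma$ stays nonempty. Now every $c(x_i,y_j)$ is constant on $\Gamma$, and hence so is every $c(y_j,x_i)$. For $(\bar x,\bar y)\in\Gamma$, the base $\bar x$ therefore determines each $y_j$, and the base $\bar y$ determines each $x_i$. So $\Gamma$ is the graph of an injective map without fixed points from a nonempty known set $P'\subseteq P$ to $P$. If $P'\ne P$, replace $P$ by $P'$. If $P'=P$, the map is a permutation of $P$, and we shrink $P$ by Lemma \ref{lem:split}(a).

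Each round uses $2t$ variables. After fewer than $n^t$ rounds, $P$ consists of one tuple. Its projection to the first coordinate is a known set $\{b\}\subseteq V$, and $\gcd(f,1-1_{\{b\}})=X-b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After the reductions of \S\ref{sec:known}, Lemma \ref{lem:colors} gives a factor or a scheme with $d\ge s$. By Theorem \ref{thm:base}, this scheme has a base of length $t=\lceil2\log_sn\rceil$, so Lemma \ref{lem:base} gives a factor. The total time is $\poly(\log q,n^{r+t})$.

If $s\ge\sqrt{n/\ell}+1$, then $s\ge2$ and $n\le s^2\ell$. Hence $\log_sn\le2+\log_2\ell$, which gives the second bound.
\end{proof}

The numbers $r$ and $s$ need not be part of the input. In time $\poly(n)$ one can try all divisors $s>1$ of $n-1$, with $r$ the largest prime factor of $s$, and minimize $r+t$.

\section{Number theory considerations}\label{sec:nt}

Linnik's theorem \cite{Li44} gives absolute constants $c_0,L\ge1$ such that, for every $s\ge2$, some prime $n\equiv1\pmod s$ satisfies $n\le c_0s^L$. The value of $L$ does not matter here.

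\begin{proof}[Proof of Corollary \ref{cor:family}]
For each $a\ge1$ take such a prime $n$ for $s=2^a$. Since $n>2^a$, infinitely many primes arise. Theorem \ref{thm:main} applies with $r=2$, and $\log_sn\le L+\log_2c_0$ is bounded.
\end{proof}

\section{Conclusion}

The theorem of \cite{AIKS14} follows from three facts: a smooth divisor of $n-1$ forces many colors, many colors force a short base, and a short base yields a root. The last of these does not use the primality of $n$, so it applies to any scheme on the roots that has a short base.

The method gains little when a scheme with few colors cannot be refined, as may happen when $(n-1)/2$ is prime. With $r=s=2$, Theorem \ref{thm:main} only recovers Evdokimov's bound. It would be interesting to reach polynomial time for these degrees by an argument as elementary as the present one.

\end{document}
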